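\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{eg}[defi]{Example}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{fact}[defi]{Fact}

\newtheorem{defi2}{Definition}[section]
\newtheorem{eg2}[defi2]{Example}
\newtheorem{rem2}[defi2]{Remark}
\newtheorem{lem2}[defi2]{Lemma}
\newtheorem{cor2}[defi2]{Corollary}
\newtheorem{theo2}[defi2]{Theorem}
\newtheorem{que2}[defi2]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}

\title{From faces to flags: B\'ar\'any's question for orbit polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

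\begin{document}
\maketitle

\section*{Introduction}
The size of a convex polytope $P$ can be measured in two natural ways. One can count its nonempty faces, which gives a number $N(P)$. Or one can count its complete flags, that is, the maximal simplices of its barycentric subdivision, which gives a number $\Phi(P)$. B\'ar\'any asked whether these two measures agree up to a constant in each dimension $d$, see \cite{Kal1}, \cite{Kal2}:
\begin{equation}\label{barany}
\Phi(P) \leq c_d \, N(P) \, ?
\end{equation}

For a simplicial polytope the answer is immediate, because a facet carries exactly $d!$ flags, and simple polytopes follow by duality. The inequality also holds for $d \leq 4$. In general a face may contain arbitrarily many faces and also lie in arbitrarily many faces, and then nothing obvious limits the number of flags through it. Bondarenko and Poliakova \cite{BP}, who review these cases, recently proved that $\Phi(P) \leq d!\, N(P)^4/(6\sqrt{3})^d$ for all polytopes. They report that their argument can be modified to give exponent $2$, and they obtain exponent $4/3$ in dimension $5$. \\

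Polytopes with many symmetries are a natural place to look for a counterexample, since symmetry creates large faces and large links at the same time. In this paper we show that there is no counterexample among them: {\em inequality \eqref{barany} holds, in every dimension, for all vertex-transitive polytopes.} More generally, if for some $j$ with $0 \leq j \leq d-1$ the $j$-dimensional faces of $P$ form $m$ orbits under its affine symmetries, then
$$\Phi(P) \leq (2m)^{C(d)} N(P).$$
We do not settle B\'ar\'any's question for arbitrary polytopes. \\

The proof has three steps, and the first two do not involve symmetry.
\begin{itemize}
\item We bound the number of flags using only incidences between faces of consecutive dimensions. To every polytope we attach an integer, its {\em load}, which measures the density of the densest part of its Hasse diagram. For all $d$-polytopes we prove
$$\Phi(P) \leq 2\,(d+1)!\, \load(P)^{d+1} N(P).$$
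\item We show that the load is bounded when the coordinates of the vertices are sums of boundedly many elements of a multiplicative group of bounded rank. The input here is the theorem of Evertse, Schlickewei and Schmidt on unit equations \cite{ESS}.
\item By Jordan's theorem, the orbits of a finite linear group have coordinates of this kind.
\end{itemize}

The first step also applies to polytopes with arbitrary real coordinates. The load is subadditive under intersections and Minkowski sums in general position. As a result, \eqref{barany} holds for everything built by these operations from boundedly many simple, simplicial and vertex-transitive polytopes of bounded dimension. \\

Two of the ideas below are borrowed. The sequences of flips that move one step of a flag to the bottom are used in \cite{FVW} and \cite{BP}. The second step adapts a known principle. Linear relations in a multiplicative group of finite rank reduce to finitely many multiplicative relations \cite{Man}, \cite{DG}, and graphs defined by such relations are sparse as soon as they omit a complete bipartite graph \cite{Eva}, \cite{BCSTT}. For an earlier use of vanishing sums of roots of unity in incidence geometry, see \cite{SSZ}. \\

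The paper is organized as follows. Section 1 collects preliminaries on lattices and on unit equations, and defines the load. Section 2 proves the inequality between flags, faces and load. Section 3 treats polytopes whose coordinates have few terms, and Section 4 treats orbit polytopes. Section 5 deals with operations in general position and explains what remains open.

\section{Face lattices, their load and unit equations}

\subsection{Generalities}
All lattices in this paper are finite and graded. We write $\hat 0$ and $\hat 1$ for the least and the greatest element, and $G \lessdot F$ when $F$ covers $G$. The pair $G \lessdot F$ is then called a {\em cover}, with lower end $G$ and upper end $F$. A {\em flag} in a lattice $L$ of rank $r$ is a chain
$$C = (\hat 0 = C_0 \lessdot C_1 \lessdot \ldots \lessdot C_r = \hat 1),$$
and $\Phi(L)$ is the number of flags.

\begin{defi}
A {\em diamond lattice} is a lattice in which every interval of rank $2$ has exactly two middle elements.
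\end{defi}

An interval in a diamond lattice is again a diamond lattice. The faces of a $d$-polytope $P$, including $\varnothing$ and $P$, form a diamond lattice $L(P)$ of rank $d+1$ with $N(P)+1$ elements and $\Phi(P)$ flags. \\

For $1 \leq j \leq r-1$, the {\em flip} $\tau_j$ replaces $C_j$ by the other element between $C_{j-1}$ and $C_{j+1}$. It is a permutation of the set of flags. Flips show that if almost all flags begin with an atom from a small set, then there are few flags.

\begin{lem}
\label{atoms}
Let $L$ be a diamond lattice of rank $r \geq 1$, and let $A$ be any set of atoms of $L$. Then
$$\Phi(L) \leq |A|^r + r \sum_{a \notin A} \Phi([a,\hat 1]),$$
where the sum is over the atoms outside $A$.
\end{lem}

\begin{proof}
Fix $i$ with $1 \leq i \leq r$. Apply to a flag $C$ the flips $\tau_{i-1}, \tau_{i-2}, \ldots, \tau_1$ in this order, and call the result $C'$. For $i = 1$ we have $C' = C$. Put $a_i(C) = C'_1$.

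At the moment when $\tau_j$ is applied, $C_j$ and $C'_j$ are the two middle elements of $[C_{j-1}, C'_{j+1}]$. Hence $C_j \vee C'_j = C'_{j+1}$. Since $C_j \leq C_{i-1}$, this gives
$$C_{i-1} \vee C'_j = C_{i-1} \vee C'_{j+1} \qquad \text{for } 1 \leq j \leq i-1.$$
As $C'_i = C_i$, we obtain $C_{i-1} \vee a_i(C) = C_i$. Thus $C_i = a_1(C) \vee \ldots \vee a_i(C)$ for all $i$, and $C$ is determined by the sequence $a_1(C), \ldots, a_r(C)$.

It follows that at most $|A|^r$ flags have all their atoms $a_i(C)$ in $A$. For fixed $i$ the map $C \mapsto C'$ is a bijection. So the number of flags with $a_i(C) \notin A$ equals the number of flags whose first atom is outside $A$, which is $\sum_{a \notin A} \Phi([a,\hat 1])$. Summing over $i$ finishes the proof.
\end{proof}

\subsection{The load of a lattice}

\begin{defi}
Let $\Delta \geq 1$ be an integer. A {\em $\Delta$-coloring} of a lattice $L$ is a coloring of its covers in red and blue such that every element is
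\begin{itemize}
\item the lower end of at most $\Delta$ red covers, and
\item the upper end of at most $\Delta$ blue covers.
\end{itemize}
The {\em load} of $L$ is the least $\Delta \geq 1$ for which a $\Delta$-coloring exists. For a polytope we put $\load(P) = \load(L(P))$.
\end{defi}

Informally, every cover is entrusted to one of its two ends, and no element is responsible for too many covers. The covers between different pairs of consecutive ranks can be colored independently.

\begin{eg}
\label{simplicial}
Let $P$ be a simplicial $d$-polytope with $d \geq 1$. Color the covers with upper end $P$ red and all the others blue. A proper face covers at most $d$ faces, so $\load(P) \leq d$.
\end{eg}

For less trivial polytopes we will bound the load by splitting the incidence relation into simple pieces.

\begin{defi}
A {\em block relation} between sets $X$ and $Y$ is a relation of the form
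$$\{(x,y) \in X' \times Y' : \varphi(x) = \psi(y)\},$$
where $X' \subset X$, $Y' \subset Y$, and $\varphi$ and $\psi$ are maps from $X'$ and $Y'$ to a common set.
\end{defi}

Thus a block relation is a disjoint union of complete bipartite graphs $\varphi^{-1}(z) \times \psi^{-1}(z)$, which we call its blocks. The intersection of two block relations is a block relation, defined by the pairs $(\varphi_1,\varphi_2)$ and $(\psi_1,\psi_2)$. The preimage of a block relation under a pair of maps is also a block relation.

\begin{lem}
\label{stars}
Let $c \geq 1$. Suppose that for every $k$, the cover relation between the elements of ranks $k$ and $k+1$ in a lattice $L$ is a union of at most $c$ block relations. Then $\load(L) \leq c$.
\end{lem}

\begin{proof}
If $F$ covers two distinct elements, then $F$ is their join. So every nonempty block has either a single lower element or a single upper element.

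For each cover, choose one of the block relations containing it. Color the cover red if its block in that relation has a single upper element, and blue otherwise. In the second case the block has a single lower element. An element lies in at most one block of each relation. Hence each relation makes it the lower end of at most one red cover, or the upper end of at most one blue cover.
\end{proof}

\subsection{Unit equations and finite groups}
The {\em rank} of an abelian group $\Gamma$ is $\dim_{\mathbb{Q}} (\Gamma \otimes \mathbb{Q})$. The group need not be finitely generated. For instance, the group of all roots of unity has rank $0$. We will use two published results.

\begin{fact}[{\cite[Theorem 1.1]{ESS}}]
\label{units}
Let $b_1, \ldots, b_t \in \C^*$, and let $H$ be a subgroup of $(\C^*)^t$ of rank at most $h$. Then the equation
$$b_1 z_1 + \ldots + b_t z_t = 1$$
has at most $\exp\big((6t)^{3t}(h+1)\big)$ solutions $(z_1, \ldots, z_t) \in H$ for which no nonempty subsum of the left hand side vanishes.
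\end{fact}

It is important for us that this bound does not depend on the coefficients.

\begin{fact}[Jordan \cite{Jor}]
\label{jordan}
For every $n$ there is a number $J(n)$ such that every finite subgroup of $GL_n(\C)$ has an abelian subgroup of index at most $J(n)$.
\end{fact}

\section{Main inequality}

\subsection{Counting flags}
An element is the top of few blue chains. Our plan is therefore to replace arbitrary flags by flags that begin with a blue chain, making this chain one step longer each time. Lemma \ref{atoms} says that each step costs a constant factor, apart from a bounded number of flags above the top of the chain.

\begin{theo}
\label{main}
Let $L$ be a diamond lattice of rank $r$ and load $\Delta$, with $N_k$ elements of rank $k$. Then
$$\Phi(L) \leq \Delta^r \sum_{k=0}^{r} \frac{r!}{(r-k)!}\, N_k.$$
In particular, every $d$-polytope satisfies
$$\Phi(P) \leq 2\,(d+1)!\, \load(P)^{d+1} N(P).$$
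\end{theo}

\begin{proof}
Fix a $\Delta$-coloring. For an element $G$ of rank $k$, let $b(G)$ be the number of chains $\hat 0 = C_0 \lessdot \ldots \lessdot C_k = G$ all of whose covers are blue. Then $b(\hat 0) = 1$, and for $F \neq \hat 0$ we have
\begin{equation}
\label{blue}
b(F) = \sum_{G \lessdot F \text{ blue}} b(G).
\end{equation}
This sum has at most $\Delta$ terms, so $b(G) \leq \Delta^{\rk G}$ by induction. Put
$$B_k = \sum_{\rk G = k} b(G)\, \Phi([G,\hat 1]).$$
This is the number of flags whose first $k$ covers are blue. In particular, $B_0 = \Phi(L)$ and $B_r \leq \Delta^r$.

Let $G$ have rank $k < r$. We apply Lemma \ref{atoms} to the interval $[G,\hat 1]$, taking for $A$ the set of upper ends of the red covers $G \lessdot F$. Since $|A| \leq \Delta$, we get
$$\Phi([G,\hat 1]) \leq \Delta^{r-k} + (r-k) \sum_{F \,:\, G \lessdot F \text{ blue}} \Phi([F,\hat 1]).$$
Multiply this by $b(G)$ and sum over all $G$ of rank $k$. The first terms contribute at most $\Delta^r N_k$. In the second terms we exchange the order of summation and use \eqref{blue}. The result is
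$$B_k \leq \Delta^r N_k + (r-k)\, B_{k+1}.$$
Applying this for $k = 0, 1, \ldots, r-1$ gives the first inequality. For the second one, note that $L(P)$ has rank $d+1$ and has $N(P)+1 \leq 2N(P)$ elements.
\end{proof}

The theorem shows what a counterexample to \eqref{barany} would have to contain.

\begin{cor}
\label{core}
Let $\Delta \geq 1$ be an integer, and suppose that a $d$-polytope $P$ satisfies $\Phi(P) > 2\,(d+1)!\,\Delta^{d+1} N(P)$. Then for some $k$ there are a nonempty family of $k$-faces and a nonempty family of $(k+1)$-faces such that every member of either family is incident to more than $\Delta$ members of the other.
\end{cor}

\begin{proof}
Suppose that there are no such families. Then the incidence graph between the $k$-faces and the $(k+1)$-faces can be emptied by repeatedly deleting a face with at most $\Delta$ remaining incidences. Color a cover red if its lower end is deleted first, and blue otherwise. Doing this for every $k$ gives a $\Delta$-coloring, which contradicts Theorem \ref{main}.
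\end{proof}

\subsection{Behaviour under operations}
A coloring can be restricted to any part of the Hasse diagram. This makes the load easier to follow through constructions than the ratio $\Phi/N$. Below, a {\em proper} face of $P$ is a face different from $\varnothing$ and $P$.

\begin{lem}
\label{product}
Let $P$, $P_1$ and $P_2$ be polytopes.
\begin{enumerate}
\item A polytope and its polar have the same load.
\item Suppose that there is an injective map from the set of proper faces of $P$ to $L(P_1) \times L(P_2)$ that sends covers to covers. Then
$$\load(P) \leq \load(P_1) + \load(P_2).$$
\end{enumerate}
\end{lem}

\begin{proof}
For (1), reverse the order and exchange the two colors.

For (2), we may assume that $P$ is not a point. A cover in $L(P_1) \times L(P_2)$ is a cover in one coordinate and an equality in the other. Give each cover between proper faces of $P$ the color that it has in the coordinate where it changes. Color the covers with lower end $\varnothing$ blue and the covers with upper end $P$ red. A vertex is the upper end of only one cover, and a facet is the lower end of only one cover. So this is a $(\load(P_1)+\load(P_2))$-coloring.
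\end{proof}

\section{First examples: coordinates with few terms}
In this section $P \subset \R^d$ is a $d$-polytope with $d \geq 1$, and $n = d+1$. For a face $F$ we write $\langle F \rangle \subset \C^n$ for the complex linear span of the vectors $(1,x)$ with $x \in F$. Since $F = P \cap \aff F$, we have
$$G \subset F \quad \Longleftrightarrow \quad \langle G \rangle \subset \langle F \rangle.$$
Annihilators $U^\perp$ are taken with respect to the bilinear form $x \cdot y = \sum x_i y_i$.

\begin{defi2}
Let $\Lambda \subset \C^*$ and $k \geq 1$.
\begin{itemize}
\item The set $\Lambda$ has {\em weight at most $w$} if it is contained in a union of $m \geq 1$ cosets of a subgroup $\Gamma \subset \C^*$ of rank $\rho$, where $2^{\rho+1} m \leq w$.
\item A vector in $\C^n$ is {\em $k$-term over $\Lambda$} if each of its coordinates is a sum of at most $k$ elements of $\Lambda$. The empty sum is allowed.
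\item A subspace of $\C^n$ is {\em $k$-term over $\Lambda$} if it is spanned by such vectors.
\end{itemize}
\end{defi2}

Adjoining $-1$ to $\Gamma$ does not change its rank, and adding one more coset at most doubles $w$. Note that $2w \leq w^2$, because $w \geq 2$. All our bounds will be powers of $w$, so from now on we assume that $-1 \in \Gamma \subset \Lambda$ and that $\Lambda$ is a union of cosets of $\Gamma$. Then the set $\Lambda^{(p)}$ of products of $p$ elements of $\Lambda$ has weight at most $w^p$. It is closed under change of sign and increases with $p$.

\begin{lem2}
\label{cramer}
If a subspace $U \subset \C^n$ is $k$-term over $\Lambda$, then $U^\perp$ is $(n!\,k^n)$-term over $\Lambda^{(n)}$.
\end{lem2}

\begin{proof}
Let $p = \dim U$. Take a $p \times n$ matrix whose rows are $k$-term vectors forming a basis of $U$, and take a set $I$ of $p$ columns with nonzero minor. For each $j \notin I$, Cramer's rule gives a vector in $U^\perp$ supported on $I \cup \{j\}$. Its entries there are $p \times p$ minors up to sign, and its $j$th entry is nonzero. These $n-p$ vectors are independent, so they span $U^\perp$. Each minor is a sum of at most $p!\,k^p$ elements of $\Lambda^{(n)}$.
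\end{proof}

It is enough to know the faces of a single dimension.

\begin{lem2}
\label{allfaces}
Let $0 \leq j \leq d-1$, and suppose that $\langle F \rangle$ is $k$-term over $\Lambda$ for every $j$-face $F$. Then for every face $F$, both $\langle F \rangle$ and $\langle F \rangle^\perp$ are $k'$-term over $\Lambda^{(n^2)}$, where $k'$ depends only on $d$ and $k$.
\end{lem2}

\begin{proof}
A face $F$ of dimension greater than $j$ covers two distinct faces $G$ and $G'$. Comparing dimensions gives $\langle F \rangle = \langle G \rangle + \langle G' \rangle$. By induction, $\langle F \rangle$ is $k$-term over $\Lambda$ whenever $\dim F \geq j$. Lemma \ref{cramer} takes care of the annihilators of these subspaces.

A face $G$ of dimension less than $j$ is covered by two distinct faces $F$ and $F'$. Here $\langle G \rangle = \langle F \rangle \cap \langle F' \rangle$, so $\langle G \rangle^\perp = \langle F \rangle^\perp + \langle F' \rangle^\perp$. By descending induction, $\langle G \rangle^\perp$ is $(n!\,k^n)$-term over $\Lambda^{(n)}$. A second application of Lemma \ref{cramer} takes care of $\langle G \rangle$.
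\end{proof}

We now come to the arithmetic part of the argument.

\begin{lem2}
\label{blocks}
Let $\Lambda$ have weight at most $w$, and let $X \subset \C^n$ be the set of $k$-term vectors over $\Lambda$. Then the relation
$$\{(x,y) \in X \times X : x \cdot y = 0\}$$
is a union of at most $w^{C}$ block relations, where $C$ depends only on $n$ and $k$.
\end{lem2}

\begin{proof}
Fix representatives of the $m$ cosets of $\Gamma$ in $\Lambda$. For every $x \in X$ fix one expression
$$x = \sum_{a=1}^{p} c_a \alpha_a\, e_{i_a}, \qquad p \leq nk,$$
where the $e_i$ are the standard basis vectors, the $c_a$ are among the representatives, and $\alpha_a \in \Gamma$. Call the sequence of pairs $(i_a, c_a)$ the {\em shape} of $x$. There are at most $(nm+1)^{nk}$ shapes. So it suffices to treat the pairs $(x,y)$ with two prescribed shapes.

Write $y = \sum_b c'_b \beta_b\, e_{j_b}$ in the same way, and let $E$ be the set of pairs $(a,b)$ with $i_a = j_b$. Then
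$$x \cdot y = \sum_{(a,b) \in E} c_a c'_b\, \alpha_a \beta_b.$$
The set $E$ and the coefficients $c_a c'_b$ depend only on the two shapes, and $|E| \leq s$, where $s = (nk)^2$. If $E$ is empty, then all pairs with these shapes are orthogonal, and they form one block.

Suppose that $E$ is nonempty and $x \cdot y = 0$. By repeatedly removing a minimal nonempty vanishing subsum, we partition $E$ into sets over which the sum vanishes while no nonempty proper subsum does. Each part has at least two elements. In a part $E'$, let $(a_0,b_0)$ be the lexicographically first element, and put
\begin{equation}
\label{ratios}
z_{ab} = \frac{\alpha_a \beta_b}{\alpha_{a_0} \beta_{b_0}} \in \Gamma \qquad \text{for } (a,b) \in E' \setminus \{(a_0,b_0)\}.
\end{equation}
These numbers satisfy
\begin{equation}
\label{unit}
\sum_{(a,b) \in E' \setminus \{(a_0,b_0)\}} \left( - \frac{c_a c'_b}{c_{a_0} c'_{b_0}} \right) z_{ab} = 1,
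\end{equation}
and no nonempty subsum on the left vanishes.

Define a {\em pattern} to be a partition of $E$ together with such a solution of \eqref{unit} in $\Gamma$ for each part. There are at most $s^s$ partitions, each with at most $s$ parts. The group $\Gamma^{|E'|-1}$ has rank at most $s\rho$, so by Fact \ref{units} a part admits at most $\exp((6s)^{3s}(s\rho+1))$ solutions. Hence the number of patterns is at most $w^{C'}$, where $C'$ depends only on $n$ and $k$.

Fix a pattern, and consider all pairs $(x,y)$ of the given shapes that satisfy the equations \eqref{ratios} for all its parts. These equations can be rewritten as
$$\frac{\alpha_a}{\alpha_{a_0}} = z_{ab}\, \frac{\beta_{b_0}}{\beta_b}.$$
The left hand sides depend only on $x$ and the right hand sides only on $y$, so these pairs form a block relation. All of them are orthogonal by \eqref{unit}. We have seen that every orthogonal pair satisfies the equations of some pattern, and this finishes the proof.
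\end{proof}

\begin{theo2}
\label{fewterms}
For all $d$ and $k$ there is a constant $C = C(d,k)$ with the following property. Let $\Lambda$ have weight at most $w$, and let $P$ be a $d$-polytope. Suppose that for some $j$ with $0 \leq j \leq d-1$, the subspace $\langle F \rangle$ is $k$-term over $\Lambda$ for every $j$-face $F$. Then
$$\load(P) \leq w^C \qquad \text{and} \qquad \Phi(P) \leq w^C N(P).$$
In particular, this applies when all coordinates of all vertices of $P$ are sums of at most $k$ elements of $\Lambda$.
\end{theo2}

\begin{proof}
By Lemma \ref{allfaces}, for each face $F$ we can choose vectors $x_1(F), \ldots, x_n(F)$ spanning $\langle F \rangle$ and vectors $y_1(F), \ldots, y_n(F)$ spanning $\langle F \rangle^\perp$, all of them $k'$-term over a set of weight at most $w^{n^2}$. Some of them may be zero. The inclusion $G \subset F$ is then equivalent to the $n^2$ equations
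$$x_a(G) \cdot y_b(F) = 0, \qquad 1 \leq a,b \leq n.$$
By Lemma \ref{blocks}, each equation defines a union of at most $w^{C_1}$ block relations between faces, where $C_1 = C_1(d,k)$. Their intersection is a union of at most $w^{n^2 C_1}$ block relations. Between faces of consecutive dimensions, inclusion is the cover relation. So Lemma \ref{stars} gives $\load(P) \leq w^{n^2 C_1}$.

The bound on flags now follows from Theorem \ref{main}, since $w \geq 2$ allows us to absorb the factor $2\,(d+1)!$ into the exponent. The last statement is the case $j = 0$.
\end{proof}

\begin{eg2}
Suppose that the vertices of $P$ have integer coordinates, each with at most $k$ nonzero binary digits. Taking $\Lambda = \{\pm 2^i : i \in \mathbb{Z}\}$, we get $\Phi(P) \leq c_{d,k}\, N(P)$, however large the coordinates are.
\end{eg2}

\begin{eg2}
Suppose that the coordinates of the vertices are rational, and that the nonzero ones involve $\rho$ primes in total. Then $\Phi(P) \leq 2^{C(\rho+1)} N(P)$ with $C = C(d)$. For a family with $\rho = o(\log N(P))$, this gives $\Phi(P) \leq N(P)^{1+o(1)}$.
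\end{eg2}

\section{Another example: orbit polytopes}
Orbits of finite groups fit into the previous section once the group is made abelian and diagonalized. The group does not have to preserve the polytope.

\begin{theo2}
\label{orbits}
For every $d \geq 1$ there is a constant $C = C(d)$ with the following property. Let $W$ be a finite group of affine transformations of $\R^d$, let $P \subset \R^d$ be a $d$-polytope, and let $0 \leq j \leq d-1$. Suppose that the affine hulls of the $j$-faces of $P$ lie in at most $m$ orbits of $W$. Then
$$\load(P) \leq (2m)^C \qquad \text{and} \qquad \Phi(P) \leq (2m)^C N(P).$$
\end{theo2}

\begin{proof}
As before, put $n = d+1$. The group $W$ acts linearly and faithfully on $\C^n$, by $g(1,x) = (1,gx)$. By Fact \ref{jordan} it has an abelian subgroup $A$ of index at most $J(n)$. An orbit of $W$ splits into at most $J(n)$ orbits of $A$. So there is a list of at most $mJ(n)$ subspaces such that for every $j$-face $F$ we have $\langle F \rangle = gU$, with $g \in A$ and $U$ in the list.

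Choose a basis in each subspace of the list. Since $A$ is finite and abelian, $\C^n$ is a direct sum of $n$ lines on which $A$ acts by characters $\chi_1, \ldots, \chi_n$. Decompose each chosen basis vector accordingly, as $u = u_1 + \ldots + u_n$. Then
$$gu = \chi_1(g)\, u_1 + \ldots + \chi_n(g)\, u_n \qquad \text{for } g \in A,$$
and all the numbers $\chi_i(g)$ are roots of unity.

Let $\Gamma$ be the group of all roots of unity. Let $\Lambda$ be the union of $\Gamma$ and its cosets through the nonzero coordinates of all the vectors $u_i$. There are at most $1 + mJ(n)n^3$ cosets, and $\Gamma$ has rank $0$. Hence $\Lambda$ has weight at most $2 + 2mJ(n)n^3$, which is bounded by a power of $2m$ depending only on $d$. By the displayed formula, $\langle F \rangle$ is $n$-term over $\Lambda$ for every $j$-face $F$. It remains to apply Theorem \ref{fewterms} with $k = n$.
\end{proof}

The affine symmetry group of a polytope is finite, so the case $m = 1$ answers B\'ar\'any's question for transitive polytopes.

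\begin{cor2}
\label{transitive}
For every $d$ there is a constant $c_d$ such that $\Phi(P) \leq c_d\, N(P)$ for every $d$-polytope $P$ whose affine symmetries act transitively on its vertices, or on its $j$-faces for some $j$ with $0 \leq j \leq d-1$. The same holds for every $d$-polytope whose vertex set is a subset of an orbit of a finite group of affine transformations of $\R^d$.
\end{cor2}

\begin{eg2}
Let $S$ be any finite set of roots of unity, and let $a_1, \ldots, a_s$ be integers. Consider
$$P = \conv \{ (\zeta^{a_1}, \ldots, \zeta^{a_s}) : \zeta \in S \} \subset \C^s = \R^{2s}.$$
Polytopes of this form include the bicyclic polytopes of Smilansky \cite{Smi} and the centrally symmetric polytopes of Barvinok and Novik \cite{BN}. Whenever $P$ has dimension $2s$, it satisfies \eqref{barany} with a constant that depends neither on $S$ nor on the frequencies $a_i$. No description of the faces is needed.
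\end{eg2}

\begin{rem2}
Transitivity does not bound the local structure of a polytope. Let $Q$ be a regular $q$-gon, and let $Q \oplus Q$ be the convex hull of two copies of $Q$ centered at the origin in orthogonal planes. The $8$-polytope $(Q \oplus Q) \times Q \times Q$ is vertex-transitive. It has $6$-dimensional faces isomorphic to $(Q \oplus Q) \times Q$. Such a face has $2q^2$ vertices, each lying on $q+4$ of its edges.
\end{rem2}

\section{General position and the remaining question}
Finally, we show that the polytopes treated above can be combined with each other, and with simple and simplicial polytopes whose coordinates are arbitrary.

\begin{defi2}
Let $P_1$ and $P_2$ be polytopes in $\R^e$, not necessarily of full dimension.
\begin{itemize}
\item A nonempty intersection $P_1 \cap P_2$ is {\em in general position} if, whenever the relative interiors of faces $F_1 \subset P_1$ and $F_2 \subset P_2$ meet, the direction spaces of $F_1$ and $F_2$ together span $\R^e$.
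\item The Minkowski sum $P_1 + P_2$ is {\em in general position} if every proper face $F_1 + F_2$ of it has dimension $\dim F_1 + \dim F_2$. Here $F_i$ is the face of $P_i$ that maximizes a linear functional exposing the given face.
\end{itemize}
\end{defi2}

A generic section of a polytope is an intersection in general position with a large simplex in the cutting subspace. Generic projections are polar to generic sections.

\begin{theo2}
\label{generic}
Let a $d$-polytope $P$ be built from polytopes $P_1, \ldots, P_s$, each used once, by taking polars, products, joins, intersections in general position and Minkowski sums in general position. Then
$$\load(P) \leq \load(P_1) + \ldots + \load(P_s).$$
In particular, if each $P_i$ has dimension at most $e$ and is simple, simplicial or vertex-transitive, then $\Phi(P) \leq c\, N(P)$, where $c$ depends only on $d$, $e$ and $s$.
\end{theo2}

\begin{proof}
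Polars are covered by Lemma \ref{product}(1). For the other operations we verify the assumption of Lemma \ref{product}(2). In each case we give an injective order-preserving map $F \mapsto (F_1,F_2)$ on proper faces such that $\dim F - \dim F_1 - \dim F_2$ is constant. Such a map sends covers to covers.

A proper face of a product is $F_1 \times F_2$, and the constant is $0$. A proper face of a join is the join of $F_1$ and $F_2$, one of which may be empty, and the constant is $1$. A proper face of a Minkowski sum is $F_1 + F_2$, and the constant is $0$ by general position.

For an intersection in $\R^l$, let $F_i$ be the smallest face of the $i$th polytope that contains $F$. Then $F = F_1 \cap F_2$, and the relative interiors of $F_1$ and $F_2$ meet. By general position, $\dim F = \dim F_1 + \dim F_2 - l$.

This proves the bound on the load. Simplicial and simple polytopes of bounded dimension have bounded load by Example \ref{simplicial} and Lemma \ref{product}(1), and vertex-transitive ones by Theorem \ref{orbits}. Now apply Theorem \ref{main}.
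\end{proof}

Our argument stops short of arbitrary polytopes for a specific reason. The proof of Theorem \ref{fewterms} treats the faces as linear subspaces and makes no use of their convex position. Without an arithmetic assumption, incidences between subspaces of consecutive dimensions can be dense. For example, take the integer points $(x,y)$ with $1 \leq x \leq q$ and $1 \leq y \leq 2q^2$, and the lines $y = ax+b$ with integers $1 \leq a \leq q$ and $1 \leq b \leq q^2$. There are $2q^3$ points, $q^3$ lines and $q^4$ incidences. We do not know whether convexity excludes configurations of this density among the faces of a polytope.

\begin{que2}
Is the load of a convex $d$-polytope bounded by a function of $d$?
\end{que2}

By Theorem \ref{main}, a positive answer would settle B\'ar\'any's question in full. The weaker bound $\load(P) \leq N(P)^{o(1)}$ would already give $\Phi(P) \leq N(P)^{1+o(1)}$ for all polytopes of a fixed dimension.

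\end{document}
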